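\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Global well-posedness of Musiela's SPDE with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musiela's equation, with infinite dimensional L\'evy noise and a
volatility that depends pointwise on the forward rate, is known to be
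locally well posed in Filipovi\'c's space. We prove that under the same
hypotheses it is globally well posed. Moreover, all smoothness and
Lipschitz hypotheses can be dropped for existence and uniqueness: linear
growth of the volatility suffices. The solution map is continuous under
one further assumption and Lipschitz on bounded sets under a second, and
neither can be omitted. If the bond volatility is not assumed bounded, we
show that it alone determines the lifetime of the solution.
\medskip\par\noindent
\emph{2020 Mathematics Subject Classification:} 60H15, 60G51, 91G30.
\smallskip\par\noindent
\emph{Keywords and phrases:} HJM model, global mild solutions,
superposition operators, interpolation inequalities.
\end{abstract}

\section{Introduction}
This paper is concerned with global solutions of the equation
\begin{equation}\label{eq:mus}
du(t,x)=\big[u_x(t,x)+f(t,u(t-))(x)\big]\,dt
+\ip{\sigma(t,x,u(t-,x))}{dM(t)},
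\end{equation}
which governs the forward rates of a Heath--Jarrow--Morton model
\cite{HJM} as functions of the time to maturity $x\ge0$. The noise $M$
is a L\'evy martingale in a Hilbert space, and absence of arbitrage
dictates the drift $f$. The customary state space is Filipovi\'c's space
$H$ of curves with derivative in a weighted $L_2$ space \cite{Fil}.
Marinelli \cite[theorems 2.3 and 2.6]{Mar} proved that \eqref{eq:mus} has
a unique \emph{local} solution in $H$. He assumed that $\sigma$ is twice
differentiable in the rate, with suitable bounds, and that the bond
volatility $\int_0^x\sigma\,dy$ stays in a ball on which $M$ has
exponential moments. In \cite[section 6]{Mar} he left global existence in
$H$ open, even for Brownian noise. The same limitation appears in his
later paper \cite{Mar2}.

The global results known to us need other hypotheses. Filipovi\'c and
Tappe \cite{FT} assume that the volatility is bounded and globally
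Lipschitz as a map on $H$. This approach is extended to Poisson random
measures in \cite{FTT} and to random locally Lipschitz coefficients in
\cite{FPT}. Superposition operators, however, are in general neither
bounded nor globally Lipschitz on $H$, and without smoothness they need
not be locally Lipschitz. For such operators there are results in Sobolev
spaces of curves that vanish at infinity. Brze\'zniak and Kok \cite{BK}
treat Wiener noise and volatilities bounded uniformly in the rate. Barski
and Zabczyk \cite{BZ} treat smooth volatilities of at most square root
growth, for a real noise of finite variation without negative jumps.
Linear volatilities can cause explosion \cite{Mor,BZ,PZ}.

Our main result, theorem \ref{thm:1}, answers the question of \cite{Mar}.
The solution is global under the hypotheses of that paper, and it depends
on the initial datum in a Lipschitz way on bounded sets, over the whole
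time interval. For existence and uniqueness the regularity hypotheses of
\cite{Mar} can all be replaced by one linear growth bound. Theorem
\ref{thm:2} then removes the bound on the bond volatility and
characterizes explosion, in the spirit of the criterion of Beale, Kato and
Majda \cite{BKM}.

The starting point is that $f$, although quadratic in $\sigma$, has
linear growth in $H$ as long as the bond volatility is bounded. This
follows from a weighted form of a classical Gagliardo--Nirenberg
inequality \cite{Nir}. We obtain uniqueness in a weaker norm than that of
$H$. To recover continuity in $H$ we prove an asymptotic Lipschitz
estimate for superposition operators, which refines the continuity
theorem of Marcus and Mizel \cite{MM} in our setting.

Section \ref{sec:main} states the results. The estimates on the
coefficients are in section \ref{sec:aux}, and the proofs are completed in
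section \ref{sec:proofs}. Section \ref{sec:ex} shows by examples the limits
of continuous dependence.

Throughout, $N$ and $c$ are positive constants whose values may vary, and
$\chi_E$ is the indicator of $E$. We fix $T>0$ and an increasing $C^1$
weight $\alpha:\R_+\to[1,\infty)$ with $\alpha^{-1/3}\in L_1(\R_+)$. The
norm of $L_{2,\alpha}=L_2(\R_+,\alpha\,dx)$ is $|\cdot|_\alpha$, for scalar
and vector functions alike. We write $|\cdot|_\infty$ for the supremum over
$x$, $|\cdot|_{L_q}$ for the norm of $L_q(\Omega)$, and $|\cdot|_2$ for the
Hilbert--Schmidt norm. Monotonicity is always meant in the weak sense.

\section{Setting and main results}\label{sec:main}
Let $K$ be a separable Hilbert space. The space $H$ consists of the
locally absolutely continuous $\phi:\R_+\to\R$ with
$\phi'\in L_{2,\alpha}$. The space $\fH$ consists of the $K$-valued
functions $\nu$ of the same kind with $\nu(\infty)=0$. Their norms are
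\[
|\phi|_H^2=\phi(\infty)^2+|\phi'|_\alpha^2,\qquad |\nu|_\fH=|\nu'|_\alpha .
\]
The shifts $e^{tA}\phi=\phi(\cdot+t)$ form a strongly continuous
contraction semigroup on $H$ (see \cite{Fil,FT}). The Cauchy--Schwarz
inequality and the bound $\int_x^\infty\alpha^{-1}\le N\alpha(x)^{-2/3}$
give $|\phi|_\infty\le N|\phi|_H$ and
\begin{equation}\label{eq:emb}
|\phi(y)-\phi(x)|\le|\phi'|_\alpha\Big(\int_x^y\alpha^{-1}\Big)^{1/2},
\qquad |\nu(x)|\le N\alpha(x)^{-1/3}|\nu|_\fH .
\end{equation}
Cut $\R_+$ into at most $N\eps^{-2}$ intervals of mass at most $\eps^2\le1$
for the measure $dy/\alpha((y-T)^+)$, with $T$ among the endpoints. If
$P_\eps$ is the set of finite endpoints, \eqref{eq:emb} shows that
\begin{equation}\label{eq:net}
|\phi|_\infty\le\eps|\phi|_H+\max_{y\in P_\eps,\ y\ge t}|\phi(y-t)|,
\qquad t\in[0,T].
\end{equation}

The filtration $(\mathcal F_t)$ satisfies the usual conditions, and $M$ is
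a square integrable $K$-valued L\'evy martingale with respect to it. Let
$R$ be its Gaussian covariance and $m$ its L\'evy measure, and put
\begin{gather*}
\psi(\zeta)=\tfrac12\ip{R\zeta}{\zeta}
+\int_K\big(e^{\ip{\zeta}{z}}-1-\ip{\zeta}{z}\big)\,m(dz),\\
\mu_p=\sup_{|k|\le1}\int_K|\ip{k}{z}|^p\,m(dz).
\end{gather*}
Note that $\mu_2<\infty$. The volatility
$\sigma:\Omega\times[0,T]\times\R_+\times\R\to K$ is measurable for the
product of the predictable and Borel $\sigma$-fields. For $\phi\in H$ we set
\[
\sigma(t,\phi)(x)=\sigma(t,x,\phi(x)),\qquad
S(t,\phi)(x)=-\int_0^x\sigma(t,\phi)(y)\,dy .
\]
Thus $S$ is the bond volatility. All hypotheses hold for every
$(\omega,t)$, with deterministic bounds. The following two are
\emph{always in force}.
\begin{itemize}
\item[(D)] The values of $S$ lie in a convex set $\cD\ni0$. For each
$k\in K$ the function
\[
D^2\psi(\zeta)(k,k):=\ip{Rk}{k}+\int_K\ip{k}{z}^2e^{\ip{\zeta}{z}}\,m(dz)
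\]
is continuous in $\zeta\in\cD$ and is at most $\kappa(|\zeta|)|k|^2$, where
$\kappa:\R_+\to\R_+$ is increasing.
\item[(V0)] For every $\phi\in H$, the function $\sigma(t,\phi)$ belongs to
$\fH$ and $|\sigma(t,\phi)|_\fH\le\gamma(1+|\phi|_H)$.
\end{itemize}
For $\zeta\in\cD$ let
$D\psi(\zeta)=R\zeta+\int z(e^{\ip{\zeta}{z}}-1)\,m(dz)$, as a weak
integral. By Fubini's theorem, increments of $D\psi$ are integrals of
$D^2\psi$ along segments. Hence $D\psi$ vanishes at $0$ and is
$\kappa(r)$-Lipschitz on $\cD\cap B_r$, where $B_r=\{|\zeta|\le r\}$. The
no-arbitrage drift is
\[
f(t,\phi)=\partial_x\psi(S(t,\phi))=-\ip{\sigma(t,\phi)}{D\psi(S(t,\phi))}.
\]
(The opposite sign is printed in \cite{Mar}. Our proofs work for either.)

Let $u_0$ be $\mathcal F_0$-measurable and $H$-valued. A \emph{mild
solution} is an adapted c\`adl\`ag $H$-valued process such that, on $[0,T]$,
\begin{equation}\label{eq:mild}
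u(t)=e^{tA}u_0+\int_0^te^{(t-s)A}f(s,u(s-))\,ds
+\int_0^te^{(t-s)A}\ip{\sigma(s,u(s-))}{dM(s)}.
\end{equation}
A \emph{solution up to a stopping time} $\varsigma$ is a process that agrees
on $[0,\varsigma\wedge T]$ with a mild solution for the volatility
$\sigma\chi_{[0,\varsigma]}$. It is then also a solution up to every smaller
stopping time. We put $\cH_p=L_p(\Omega,\mathcal F_0;H)$, and denote by
$\bH_p(T)$ the space of adapted c\`adl\`ag processes with
$\|u\|_p^p=\E\sup_{t\le T}|u(t)|_H^p<\infty$.

The remaining hypotheses are used only for the dependence on $u_0$.
\begin{itemize}
\item[(V1)] $\sigma(t,x,a)=-\int_x^\infty\sigma_x(t,y,a)\,dy$, and for some
$\beta\in L_{2,\alpha}$
\[
|\sigma_x(t,y,a)-\sigma_x(t,y,a')|\le\beta(y)|a-a'|.
\]
\item[(V2)] The derivative $\sigma_a(t,x,a)$ exists and is Lipschitz in $a$,
uniformly in the other variables.
\item[(E)] $\cD=B_r$ with $r>0$, and
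$\sup_{|\zeta|\le\delta r}\E e^{|\ip{\zeta}{M(1)}|}<\infty$ for some $\delta>1$.
\end{itemize}

\begin{thm}\label{thm:1}
Let $\cD$ be bounded, and let $p\ge2$ satisfy $\mu_p<\infty$.
\begin{itemize}
\item[\rm(a)] For every $u_0$, equation \eqref{eq:mus} has a unique mild
solution on $[0,T]$, and $\|u\|_p\le N(1+|u_0|_{\cH_p})$.
\item[\rm(b)] Under {\rm(V1)}, the map $u_0\mapsto u$ is continuous from
$\cH_p$ to $\bH_p(T)$.
\item[\rm(c)] Under {\rm(V1)}, {\rm(V2)} and {\rm(E)}, for every $\varrho>0$
there is a constant $N(\varrho)$ such that the solutions $u$, $v$ with data
$|u_0|_H,|v_0|_H\le\varrho$ a.s.\ satisfy
\[
\|u-v\|_p\le N(\varrho)\,|u_0-v_0|_{\cH_p}.
\]
\end{itemize}
\end{thm}

\begin{rmk}
All three conclusions hold under the hypotheses of \cite{Mar}, for every
$p\ge2$. Indeed, (E) and $S\in B_r$ are standing assumptions there. By lemma
\ref{lem:exp} they imply (D) and $\mu_p<\infty$, so the moment condition
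$M\in\mathcal M_p$ of \cite{Mar} is not needed. Hypotheses (i)--(iv) of
\cite{Mar} give (V2), the inequality in (V1), and a bound on
$|\sigma_x(t,\cdot,0)|_\alpha$. So $\sigma(t,\cdot,a)$ has a limit at
infinity, which is zero because its primitive is bounded. This gives (V1).
Finally, (V0) follows from
\[
|\sigma(t,\phi)'|\le|\sigma_x(t,\cdot,0)|+\beta|\phi|_\infty
+|\phi'|\int_0^\infty\beta .
\]
\end{rmk}

The set $\cD$ may also be unbounded. One can take $\cD=K$ for Wiener noise.
If $K=\R$, $\sigma\ge0$ and $M$ has no negative jumps, one can take
$\cD=(-\infty,0]$, and then no moments beyond the second are required.

\begin{thm}\label{thm:2}
For every $u_0$ there is a unique maximal solution $u$, with lifetime
$\tau\in(0,T]\cup\{\infty\}$, where $\tau=\infty$ means that $u$ exists on
$[0,T]$. Put $r(t)=|S(t,u(t-))|_\infty$. Then, almost surely,
\[
\tau\le T\quad\Longleftrightarrow\quad
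\int_0^{\tau\wedge T}\kappa(r(t))\,r(t)\,dt=\infty .
\]
\end{thm}

Thus $u_x$ cannot blow up while the bond volatility stays bounded, and
global existence in $H$ reduces to estimates without derivatives. Here is
an application.

\begin{cor}\label{cor}
Let $|D\psi(\zeta)|\le\Lambda(|\zeta|)$ on $\cD$, with $\Lambda$ continuous
and increasing, and put $\Psi(z)=\int_0^z\Lambda$. Suppose that
$|\sigma(t,x,a)|\le h(x)g(|a|)$, where $h\le1$ is decreasing and integrable,
and $g:\R_+\to(0,\infty)$ is increasing and concave. If
\[
\int_0^\infty\frac{dz}{g(\Psi(z))}=\infty,
\]
then $\tau=\infty$ almost surely, for every $u_0$.
\end{cor}

For Wiener noise this allows $g(a)=N\sqrt{a+e}\,\log(a+e)$, which grows
faster than the square root. If $D\psi$ is bounded on $\cD$, the corollary
requires nothing beyond (V0): take $h=\alpha^{-1/3}$ and $g(a)=N(1+a)$.
This applies to a compensated subordinator when $\sigma\ge0$.

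\section{Auxiliary results}\label{sec:aux}
In the first three lemmas $(\omega,t)$ is fixed and omitted. We begin with
the estimate that makes the solution global.

\begin{lemma}\label{lem:drift}
Let $\nu\in\fH$, suppose that $S=-\int_0^\cdot\nu$ takes values in $\cD$,
and put $r=|S|_\infty$. Then $F=-\ip{\nu}{D\psi(S)}$ belongs to $H$, and
\[
|F|_H\le7\kappa(r)\,r\,|\nu|_\fH .
\]
\end{lemma}
\begin{proof}
By (D), $F$ is locally absolutely continuous, $F(\infty)=0$, and
\begin{equation}\label{eq:fprime}
F'=-\ip{\nu'}{D\psi(S)}+D^2\psi(S)(\nu,\nu).
\end{equation}
Hence $|F'|\le\kappa(r)(r|\nu'|+|\nu|^2)$. For $y\ge0$ we integrate by
parts, and both boundary terms vanish:
\[
\int_y^\infty|\nu|^4=\int_y^\infty\ip{S-S(y)}{(|\nu|^2\nu)'}
\le6r\int_y^\infty|\nu|^2|\nu'| .
\]
The left side is finite by \eqref{eq:emb}, so
$\int_y^\infty|\nu|^4\le36r^2\int_y^\infty|\nu'|^2$. Now
$\alpha=\int_0^\infty\chi_{\{\alpha>s\}}\,ds$, and each set $\{\alpha>s\}$
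is a half-line or empty. Integrating over $s$ gives
$\big||\nu|^2\big|_\alpha\le6r|\nu|_\fH$.
\end{proof}

\begin{rmk}
The lemma does not use the pointwise form of the volatility. Combined with
the local Lipschitz estimate for the drift in \cite[section 4]{FT}, it shows
that the boundedness hypothesis can be deleted from \cite[theorem 4.6]{FT}.
\end{rmk}

\begin{lemma}\label{lem:lip}
Hypothesis {\rm(V0)} implies $|\sigma(x,a)-\sigma(x,a')|\le\gamma|a-a'|$.
\end{lemma}
\begin{proof}
Put $I=\int_x^{x+\ell}\alpha^{-1}$. Let $\phi$ equal $a$ on $[0,x]$ and $a'$
on $[x+\ell,\infty)$, with $\phi'=(a'-a)/(I\alpha)$ in between. Then
$|\phi|_H\le|a'|+I^{-1/2}|a-a'|$, so
\[
|\sigma(x+\ell,a')-\sigma(x,a)|\le I^{1/2}|\sigma(\phi)|_\fH
\le\gamma I^{1/2}(1+|a'|)+\gamma|a-a'|.
\]
Let $\ell\to0$ and use that $\sigma(\cdot,a')\in\fH$ is continuous.
\end{proof}

For $\phi,\tilde\phi\in H$ define
\[
\Delta(\tilde\phi,\phi)=|\sigma(\tilde\phi)-\sigma(\phi)|_\fH
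+|f(\tilde\phi)-f(\phi)|_H .
\]
Under (V1) alone this quantity need not obey a Lipschitz bound, even
locally. The next lemma is a substitute. The device of combining weak
convergence with an identity for the norms goes back to \cite{MM}.

\begin{lemma}\label{lem:asym}
Let $\cD$ be bounded and assume {\rm(V1)}. There is a deterministic constant
$N_1$ such that
\[
e(\tilde\phi,\phi):=\big(\Delta(\tilde\phi,\phi)-N_1|\tilde\phi-\phi|_H\big)^+
\le N_1(1+|\phi|_H),
\]
and $e(\phi_j,\phi)\to0$ whenever $\phi_j,\phi\in H$ and
$|\phi_j-\phi|_\infty\to0$.
\end{lemma}
\begin{proof}
By (V0) and lemma \ref{lem:drift},
$\Delta(\tilde\phi,\phi)\le N_0(1+|\phi|_H+|\tilde\phi-\phi|_H)$. If
$N_1\ge N_0+1$, the stated bound holds, and $e(\tilde\phi,\phi)=0$ once
$|\tilde\phi-\phi|_H\ge N_0(1+|\phi|_H)$. We may therefore assume that
$|\phi_j|_H,|\phi|_H\le\varrho$. Then $\phi_j'\to\phi'$ weakly in
$L_{2,\alpha}$.

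Split $\R_+$ into finitely many intervals $I$ with $\int_I\beta\le\eps$. On
such an interval, with left endpoint $x_0$, write
\begin{equation}\label{eq:freeze}
\sigma(x,\phi(x))=\sigma(x_0,\phi(x))+\int_{x_0}^x\sigma_x(y,\phi(y))\,dy+\rho(x),
\end{equation}
where $\rho(x)=\int_{x_0}^x[\sigma_x(y,\phi(x))-\sigma_x(y,\phi(y))]\,dy$.
For $x<x'$ in $I$, (V1) gives
$|\rho(x')-\rho(x)|\le\eps\int_x^{x'}|\phi'|$. Thus $|\rho'|\le\eps|\phi'|$,
and the same holds for $\phi_j$.

By lemma \ref{lem:lip}, $G=\sigma(x_0,\cdot)$ is $\gamma$-Lipschitz. Complete
it to a curve in $K\oplus\R$ of constant speed $\gamma$:
\[
\hat G(a)=\Big(G(a),\int_0^a\sqrt{\gamma^2-|G'|^2}\Big).
\]
Put $w=(\hat G\circ\phi)'$ and $w_j=(\hat G\circ\phi_j)'$. Then
$|w|=\gamma|\phi'|$ a.e. This is the chain rule outside the preimage under
$\phi$ of a null set, and on that preimage both sides vanish a.e. Likewise
$|w_j|=\gamma|\phi_j'|$. As $\hat G\circ\phi_j\to\hat G\circ\phi$ uniformly,
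$w_j\to w$ weakly. In the norm of $L_2(I,\alpha\,dx)$ we therefore have
\begin{align*}
\|w_j-w\|^2&=\|w_j\|^2-\|w\|^2+o(1)\\
&=\gamma^2\big(\|\phi_j'\|^2-\|\phi'\|^2\big)+o(1)
=\gamma^2\|\phi_j'-\phi'\|^2+o(1).
\end{align*}
Drop the last coordinate of $\hat G$, sum over $I$ and use
\eqref{eq:freeze}. With $\nu_j=\sigma(\phi_j)$ and $\nu=\sigma(\phi)$, this
gives
\[
|\nu_j-\nu|_\fH\le\gamma|\phi_j-\phi|_H+|\beta|_\alpha|\phi_j-\phi|_\infty
+2\eps\varrho+o(1).
\]
Since $\eps$ is arbitrary, $|\nu_j-\nu|_\fH\le\gamma|\phi_j-\phi|_H+o(1)$.

For the drift, put $S_j=S(\phi_j)$ and $S=S(\phi)$. By \eqref{eq:fprime},
\begin{equation}\label{eq:fdiff}
\begin{split}
f(\phi_j)'-f(\phi)'={}&-\ip{\nu_j'-\nu'}{D\psi(S_j)}
-\ip{\nu'}{D\psi(S_j)-D\psi(S)}\\
&+\big[D^2\psi(S_j)(\nu_j,\nu_j)-D^2\psi(S)(\nu,\nu)\big].
\end{split}
\end{equation}
The first term has norm at most $N|\nu_j-\nu|_\fH$ in $L_{2,\alpha}$, with
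$N=\sup_\cD|D\psi|$. The other two tend to zero pointwise. By
\eqref{eq:emb} they are dominated by a multiple of
$|\nu'|+\alpha^{-2/3}\in L_{2,\alpha}$, so they tend to zero in norm. It
suffices to take also $N_1\ge\gamma(1+\sup_\cD|D\psi|)$.
\end{proof}

We next record two facts about the noise.

\begin{lemma}\label{lem:exp}
Under {\rm(E)}, $\mu_q<\infty$ for all $q\ge2$, and $D^2\psi$ is bounded and
Lipschitz on $B_r$.
\end{lemma}
\begin{proof}
By \cite[theorem 25.17]{Sato}, $\psi(\zeta)=\log\E e^{\ip{\zeta}{M(1)}}$ is
bounded on $B_{\delta r}$. For $|\zeta|\le r$ and $|k|\le(\delta-1)r$,
\[
2\int_K(\cosh\ip{k}{z}-1)e^{\ip{\zeta}{z}}\,m(dz)
\le\psi(\zeta+k)+\psi(\zeta-k)\le N.
\]
For $q\ge2$ we have $|s|^q\le N(q)(\cosh s-1)$. Hence
$\int|\ip{k}{z}|^qe^{\ip{\zeta}{z}}\,m(dz)\le N(q)|k|^q$ for all $k\in K$ and
$\zeta\in B_r$. The three claims follow from the cases $\zeta=0$, $q=2$ and,
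with H\"older's inequality, $q=3$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $q\ge2$ and $\mu_q<\infty$. For predictable $\fH$-valued $\nu$ and $t\le T$,
\[
\E\sup_{t'\le t}\Big|\int_0^{t'}e^{(t'-s)A}\ip{\nu(s)}{dM(s)}\Big|_H^q
\le N\,\E\int_0^t|\nu(s)|_\fH^q\,ds,
\]
and the convolution has a c\`adl\`ag version if the right side is finite.
The analogous bound holds for real integrals $\int\ip{k(s)}{dM(s)}$.
\end{lemma}
\begin{proof}
For a contraction semigroup on a Hilbert space and an operator-valued
integrand $\Phi$, the known maximal inequalities (\cite{HS} and
\cite[section 3]{MPR}) give a c\`adl\`ag version and the bound
\[
N\,\E\int_0^t\Big[|\Phi R^{1/2}|_2^q+\Big(\int_K|\Phi z|^2\,m(dz)\Big)^{q/2}
+\int_K|\Phi z|^q\,m(dz)\Big]ds .
\]
Expand $|\Phi z|^2=\sum_i\ip{\Phi^*e_i}{z}^2$ in an orthonormal basis.
Minkowski's inequality in $L_{q/2}(m)$ gives
$\int|\Phi z|^q\,m(dz)\le\mu_q|\Phi|_2^q$, and likewise for the exponent $2$.
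Finally, $\Phi z=\ip{\nu}{z}$ has $|\Phi|_2=|\nu|_\fH$.
\end{proof}

We can now solve the equation when the coefficients are pointwise bounded.
The square root in the next statement is essential for theorem
\ref{thm:1}(c).

\begin{prop}\label{prop:bdd}
Suppose that $|\sigma|\le\bar\sigma$ and $|S|\le r$ everywhere. Then for every
$u_0$ there is a unique mild solution. If $q\ge2$, $\mu_q<\infty$ and
$u_0\in\cH_q$, it belongs to $\bH_q(T)$.

Let $b\le\gamma$ be a decreasing function such that $\sigma(t,x,\cdot)$ is
$b(x)$-Lipschitz, and put $\theta(y)=\int_0^yb((y'-T)^+)\,dy'$. For $q$ as
above, any two solutions satisfy
\begin{equation}\label{eq:stab}
|u(t,x)-v(t,x)|_{L_q}\le2e^{\lambda(t+\theta(t+x))}\sup_y|u_0(y)-v_0(y)|_{L_q},
\end{equation}
where $\lambda=N(1+\sqrt{\bar\sigma})$ and $N$ does not depend on $\bar\sigma$.
\end{prop}
\begin{proof}
By lemma \ref{lem:lip}, $b\equiv\gamma$ is always a possible choice. For
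$\phi,\tilde\phi\in H$,
\begin{equation}\label{eq:fpoint}
|f(t,\phi)-f(t,\tilde\phi)|(x)\le N|\phi-\tilde\phi|(x)
+N\bar\sigma\int_0^xb\,|\phi-\tilde\phi| .
\end{equation}
Denote the right side of \eqref{eq:mild} by $\F(u_0,u)$, and set
\[
[w]=\sup_{t\le T,\ x\ge0}e^{-\lambda(t+\theta(t+x))}|w(t,x)|_{L_q}.
\]
Evaluate $\F(u_0,u)-\F(v_0,v)$ at $(t,x)$ and put $y=t+x$. At time $s$ the
integrands are evaluated at the point $y-s$. As $b(x')\le\theta'(s+x')$,
\[
\int_0^{y-s}b(x')e^{\lambda\theta(s+x')}\,dx'\le\lambda^{-1}e^{\lambda\theta(y)}.
\]
Minkowski's inequality, \eqref{eq:fpoint} and lemma \ref{lem:max} now give
\[
[\F(u_0,u)-\F(v_0,v)]\le\sup_y|u_0(y)-v_0(y)|_{L_q}
+N\big(\lambda^{-1}+\bar\sigma\lambda^{-2}+\lambda^{-1/q}\big)[u-v].
\]
The coefficient of $[u-v]$ is at most $1/2$ for $\lambda$ as in the
statement. Since $\sigma$ and $f$ are pointwise bounded,
$[\F(u_0,u)-e^{\cdot A}u_0]$ is always finite. Uniqueness and
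\eqref{eq:stab} follow.

For existence let $u_0\in\cH_q$, and define $u_{(0)}=e^{\cdot A}u_0$ and
$u_{(i+1)}=\F(u_0,u_{(i)})$. By (V0) and lemmas \ref{lem:drift} and
\ref{lem:max},
\[
\E\sup_{s\le t}|u_{(i+1)}(s)|_H^q\le N(1+\E|u_0|_H^q)
+N\int_0^t\E|u_{(i)}(s)|_H^q\,ds,
\]
so the iterates are bounded in $\bH_q(T)$. Let $\tilde u$ be a weak limit
point of their left limits in the predictable subspace of
$L_q(\Omega\times[0,T];H)$. The iterates are Cauchy for $[\,\cdot\,]$, so
$u_{(i)}(\cdot,x)\to\tilde u(\cdot,x)$ strongly in $L_q(\Omega\times[0,T])$
for each $x$. Inequality \eqref{eq:net} with $t=0$ then gives
$\E\int_0^T|u_{(i)}-\tilde u|_\infty^q\,ds\to0$.

Define $u\in\bH_q(T)$ as the right side of \eqref{eq:mild} with
$\tilde u(s)$ in place of $u(s-)$. By \eqref{eq:fpoint} and lemmas
\ref{lem:lip} and \ref{lem:max}, $u_{(i+1)}(\cdot,x)\to u(\cdot,x)$ in
$L_q(\Omega\times[0,T])$ for each $x$. Hence $u=\tilde u$ almost everywhere,
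and $u$ is a mild solution.

For general $u_0$, replace $\P$ by the equivalent probability with density
proportional to $e^{-|u_0|_H}$. The density is $\mathcal F_0$-measurable, so
this changes neither the characteristics of $M$ nor the stochastic integrals.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
Put $\pi_n(a)=(-n)\vee a\wedge n$ and $\sigma^n(t,x,a)=\sigma(t,x,\pi_n(a))$.
Since $|\pi_n\circ\phi|_H\le|\phi|_H$, the volatility $\sigma^n$ satisfies
(D) and (V0) with unchanged constants. By (V0) for constant curves and
\eqref{eq:emb}, $|\sigma^n|\le N(1+n)\alpha^{-1/3}$. So proposition
\ref{prop:bdd} applies to $\sigma^n$, and to $\sigma^n\chi_{[0,\varsigma]}$ for
any stopping time $\varsigma$. Let $u^n$ be the solution for $\sigma^n$, and
\[
\tau_n=\inf\{t\le T:|u^n(t)|_\infty\ge n\},\qquad\inf\emptyset=\infty .
\]

\begin{proof}[Proof of theorem \ref{thm:2}]
The process $u^n$ solves \eqref{eq:mus} up to $\tau_n$. Conversely, any
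solution up to $\varsigma$ solves the truncated equation until its supremum
norm reaches $n$. By uniqueness it equals $u^n$ up to
$\varsigma\wedge\tau_n$. Hence the $\tau_n$ increase to some $\tau>0$, and the
$u^n$ define a unique solution $u$ before $\tau$. On $\{\tau\le T\}$ this
solution is unbounded, so it is maximal.

Let $p\ge2$, $\mu_p<\infty$ and $u_0\in\cH_p$. After the change of measure
used above, this always holds with $p=2$. Put
\[
J(t)=\int_0^t\kappa(r(s))r(s)\,ds,\qquad
\varsigma_k=\inf\{t\le T:\ t<\tau,\ J(t)\ge k\}.
\]
Let $v\in\bH_p(T)$ be the solution for $\sigma^n\chi_{[0,\varsigma]}$, where
$\varsigma=\varsigma_k\wedge\tau_n$. It agrees with $u$ up to $\varsigma$.
Write $V(t)=1+\sup_{s\le t}|v(s)|_H$, and let $Q(t)$ be the running supremum
of the norm of its stochastic convolution. By lemma \ref{lem:drift},
\[
V(t)\le1+|u_0|_H+Q(t)+7\gamma\int_0^{t\wedge\varsigma}V\,dJ .
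\]
Gronwall's lemma, applied pathwise, gives
$V\le e^{7\gamma k}(1+|u_0|_H+Q)$. By lemma \ref{lem:max},
$\E Q(t)^p\le N\int_0^t\E V^p\,ds$. A second use of Gronwall's lemma yields
\begin{equation}\label{eq:apriori}
\|v\|_p\le N(k)(1+|u_0|_{\cH_p})
\end{equation}
uniformly in $n$. Therefore $\P(\tau_n\le T\wedge\varsigma_k)\to0$ as
$n\to\infty$, and $\P(\tau\le T,\ J(\tau)<k)=0$ for every $k$. Conversely,
if $\tau=\infty$ then $u$ is bounded in $H$, so $r$ is bounded by (V0) and
\eqref{eq:emb}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:1}{\rm(a)} and {\rm(b)}]
If $\cD$ is bounded, $J$ has a deterministic bound. So $\tau=\infty$, and
$\varsigma_k=\infty$ for a deterministic $k$. Part (a) follows from
\eqref{eq:apriori} and Fatou's lemma. Applied to $\sigma^n$, it also bounds
$\|u^n\|_p$ uniformly in $n$.

For (b), let $u_{0,j}\to u_0$ in $\cH_p$, with solutions $u_j$ and $u$. By
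(a), each of these differs from its $n$-th truncated version with
probability at most $Nn^{-2}$. Together with \eqref{eq:stab}, this shows
that $u_j(t,x)\to u(t,x)$ in probability for every $(t,x)$. By
\eqref{eq:net} and (a), $|u_j(t)-u(t)|_\infty\to0$ in probability for every
$t$, hence in measure on $\Omega\times[0,T]$. Lemma \ref{lem:asym}, applied
along a.e.\ convergent subsequences, and dominated convergence give
\[
\eps_j:=\E\int_0^Te(u_j(s),u(s))^p\,ds\to0 .
\]
By lemma \ref{lem:max},
\[
\E\sup_{s\le t}|u_j(s)-u(s)|_H^p\le N\E|u_{0,j}-u_0|_H^p+N\eps_j
+N\int_0^t\E|u_j(s)-u(s)|_H^p\,ds,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:1}{\rm(c)}]
Constants may now depend on $\varrho$. It suffices to prove
$\|u-v\|_p\le Nd$ when $|u_0-v_0|_H\le d$ a.s. The general case follows by
conditioning on the $\mathcal F_0$-events $\{u_0=v_0\}$ and
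$\{2^{i-1}<|u_0-v_0|_H\le2^i\}$, $i\in\mathbb Z$, and summing. By lemma
\ref{lem:exp} and (a), $\|u\|_q+\|v\|_q\le N(q)$ for every $q\ge2$.

\emph{Step 1: $\bar\sigma_n:=\sup|\sigma^n|=o(n^{2/3})$.} Put
$\eta(\ell)=\sup_x\big(\int_x^{x+\ell}\beta^2\big)^{1/2}$, which tends to
zero with $\ell$. Taking $\phi$ constant in (D), we see that the mean of
$\sigma(t,\cdot,a)$ over $[x,x+\ell]$ has norm at most $2r/\ell$. So for
$|a|\le n$,
\[
|\sigma(t,x,a)|\le\frac{2r}{\ell}+\int_x^{x+\ell}|\sigma_x(t,y,a)|\,dy
\le\frac{2r}\ell+\ell^{1/2}\big(\gamma+n\eta(\ell)\big).
\]
The choice $\ell=kn^{-2/3}$ gives $\limsup n^{-2/3}\bar\sigma_n\le2r/k$ for
every $k>0$.

\emph{Step 2: $\P(\tau_n\le T)\le Ne^{-cn^{1/3}}$.} Choose
$s_n=Nn^{2/3}\ge\bar\sigma_n$ and fix $y$. For $t\le y\wedge T$,
$u^n(t,y-t)$ is the sum of $u_0(y)$, a drift term bounded by $Ns_n$, and a
martingale $L=\int\ip{k}{dM}$ with $|k|\le s_n$. For $\zeta=\pm rk/s_n$, the
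process $\exp\big(\int\ip{\zeta}{dM}-\int\psi(\zeta)\,ds\big)$ is a positive
local martingale, and $\psi(\zeta)$ is bounded. For large $n$ it follows that
\[
\P\Big(\sup_{t\le y\wedge T}|u^n(t,y-t)|\ge n-1\Big)
\le\P\big(\sup_t|L(t)|\ge n/2\big)\le Ne^{-rn/(2s_n)} .
\]
We also have $\P(\sup_t|u^n(t)|_H\ge1/\eps)\le N\eps^2$. Hence
\eqref{eq:net} gives
\[
\P(\tau_n\le T)\le N\eps^2+N\eps^{-2}e^{-rn/(2s_n)},
\]
and we take $\eps^4=e^{-rn/(2s_n)}$.

\emph{Step 3: a pointwise Lipschitz bound.} Let $\Omega_n$ be the event that
neither $|u|_\infty$ nor $|v|_\infty$ reaches $n$ on $[0,T]$. These events
increase from $\Omega_0=\emptyset$ to a set of full measure, and
$(u,v)=(u^n,v^n)$ on $\Omega_n$. By (V1), proposition \ref{prop:bdd} applies
to $\sigma^n$ with
\[
b(x)=\gamma\wedge\int_x^\infty\beta\le N\alpha(x)^{-1/3}.
\]
Then $\theta$ is bounded, and the constant $N$ in $\lambda$ is independent of
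$n$. Decompose $\Omega$ into the sets $\Omega_n\setminus\Omega_{n-1}$. For
every $q\ge2$, H\"older's inequality, \eqref{eq:stab} and step 2 give
\begin{equation}\label{eq:point}
\begin{split}
|u(t,x)-v(t,x)|_{L_q}
&\le\sum_{n\ge1}|u^n(t,x)-v^n(t,x)|_{L_{2q}}\,\P(\Omega_{n-1}^c)^{1/(2q)}\\
&\le Nd\sum_{n\ge1}\exp\big(N\sqrt{\bar\sigma_n}-cn^{1/3}\big)\le Nd ,
\end{split}
\end{equation}
uniformly in $(t,x)$. The series converges by step 1.

\emph{Step 4: the bound in $H$.} Differentiate \eqref{eq:freeze}. Since
$|\sigma_a(x,a)-\sigma_a(x_0,a)|\le\eps$ on $I$, letting $\eps\to0$ yields
$\sigma(\phi)'=\sigma_x(\cdot,\phi)+\sigma_a(\cdot,\phi)\phi'$. Put
$w=\tilde\phi-\phi$ and $P=1+|\phi|_H+|\tilde\phi|_H$. By (V1) and (V2),
\[
|\sigma(\tilde\phi)-\sigma(\phi)|_\fH\le N|w|_H+NP|w|_\infty .
\]
Moreover $|\sigma(\tilde\phi)-\sigma(\phi)|\le N\alpha^{-1/3}|w|_\infty$, so
that $|S(\tilde\phi)-S(\phi)|\le N|w|_\infty$, and
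$|\sigma(\phi)|+|\sigma(\tilde\phi)|\le N\alpha^{-1/3}P$. Inserting these
bounds in \eqref{eq:fdiff} and using lemma \ref{lem:exp}, we obtain
\[
\Delta(\tilde\phi,\phi)\le N|w|_H+NP^2|w|_\infty .
\]
Let $|w|_*^2=\int w^2\alpha^{-1}$. Averaging $w(x)^2\le w(y)^2+2\int|ww'|$
against $dy/\alpha(y)$ gives $|w|_\infty^2\le N|w|_*|w|_H$. Consequently
\[
\Delta(\tilde\phi,\phi)\le N|w|_H+NP^4|w|_* .
\]
Take $\tilde\phi=u(s)$ and $\phi=v(s)$. By \eqref{eq:point} and Minkowski's
inequality, $\E|w|_*^{2p}\le Nd^{2p}$, whence
$\E(P^4|w|_*)^p\le Nd^p$. Lemma \ref{lem:max} and Gronwall's lemma now give
$\|u-v\|_p\le Nd$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
We show that $r(t)$ is pathwise bounded, and apply theorem \ref{thm:2}. All
times below belong to $[0,\tau)\cap[0,T]$. Set $a=1\vee|u_0|_\infty$ and
\[
G(s)=\int_a^s\frac{ds'}{g(s')},\qquad
z(t,y)=\int_0^{(y-t)^+}|\sigma(t,x,u(t-,x))|\,dx .
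\]
As $g$ grows at most linearly, $G(\infty)=\infty$. We can therefore define a
continuous field $X\ge a$ by $G(X(t,y))=\int_0^t\Lambda(z(s,y))\,ds$. It
satisfies $\partial_tX=g(X)\Lambda(z)$.

Fix $y$, and put $\rho(t)=u(t,y-t)/X(t,y)$ for $t\le y$. Then
\[
d\rho=X^{-1}\big[f-\rho\,g(X)\Lambda(z)\big]dt+dL,\qquad
dL=X^{-1}\ip{\sigma}{dM},
\]
with $f$ and $\sigma$ evaluated at $y-t$. By concavity,
$g(|u|)\le(1\vee|\rho|)g(X)$ and $g(X)\le g(1)X$. Since
$|f|\le g(|u|)\Lambda(z)$, the drift of $\rho$ points towards zero whenever
$|\rho|>1$. Considering the last exit of $\rho$ from $(-\infty,1]$ or from
$[-1,\infty)$, we get $|\rho(t)|\le1+2\sup_{s\le t}|L(s)|$. The integrand of
$L$ has norm at most $g(1)(1\vee|\rho(t-)|)$. Stop at $\tau_n$, use the
inequalities of Doob and Gronwall, and let $n\to\infty$. This shows that
$\xi(y):=1\vee\sup_t|\rho(t)|$ satisfies $\E\xi(y)^2\le N$, uniformly in $y$.
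Hence
\[
\vartheta(y)=\int_0^y\xi(y')\,h((y'-T)^+)\,dy'
\]
is almost surely bounded, and
\begin{equation}\label{eq:z}
z(t,y)\le\int_0^yg(X(t,y'))\,d\vartheta(y').
\end{equation}

The rest of the argument is pathwise. Let $Z$ solve $Z'=g(Y)$, $Z(0)=0$,
where $Y=a+1+\Psi(Z)$. Since $g(a+1+\Psi)\le N(a)g(\Psi)$, the hypothesis
implies that $Z$ exists on all of $\R_+$. Note that $G(Y)'=\Lambda(Z)$.

We claim that $X(t,y)<Y(t+\vartheta(y))$. This holds at $t=0$. If it fails
somewhere, restrict $y$ to a large compact interval $[0,y_1]$, and let $t$ be
the first time at which equality holds for some $y$. For $s\le t$,
\eqref{eq:z} gives $z(s,y)\le Z(s+\vartheta(y))$. Therefore
\[
G(X(t,y))\le G\big(Y(t+\vartheta(y))\big)-G\big(Y(\vartheta(y))\big)
<G\big(Y(t+\vartheta(y))\big),
\]
a contradiction. The claim and \eqref{eq:z} yield
$r(t)\le Z(T+\vartheta(\infty))$.
\end{proof}

\section{Examples}\label{sec:ex}
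We show that in theorem \ref{thm:1} the constant $N(\varrho)$ must depend on
$\varrho$, and that neither (V2) nor (V1) can be omitted.

Let $M$ be a real Brownian motion and $\sigma(x,a)=h(x)G(x,a)$. Here $h$ is
smooth, has compact support and equals $1$ on $[0,2]$, while $G$ is bounded,
Lipschitz, and zero for $a\le0$. Then (D), (E) and (V0) hold, and
nonpositive initial curves are simply shifted.

Take a deterministic $u_0>0$ with $|u_0|_H\le N\ell$, where $\ell\ge1$, and put
$w(t)=u(t)-e^{tA}u_0$. By theorem \ref{thm:1}(a), the norm of $w(t)$ in
$L_2(\Omega;H)$ is at most $N\ell\sqrt t$, and that of its drift part is at
most $N\ell t$. For $t\le1\wedge T$, It\^o's isometry gives
\begin{equation}\label{eq:lower}
\|w\|_2\ge\Big(\int_0^t\!\!\int_1^2\E|\sigma(u(s))'(y-s)|^2\,dy\,ds\Big)^{1/2}
-N\ell t .
\end{equation}
As $|\sigma(x,a)|\le N|a|$, the process $X(s)=u(s,y-s)$ satisfies
$dX=X(c_1\,ds+c_2\,dM)$ with bounded coefficients $c_1$, $c_2$. So there is
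$t_0>0$, independent of $u_0$, such that the event
\[
E(s,y)=\{u_0(y)/2<u(s,y-s)<2u_0(y)\}
\]
has probability at least $1/2$ for $s\le t_0$ and $y\in[1,2]$.

\subsection{Failure of Lipschitz dependence}
Let $G=G(a)$, with $G'=1$ on $(\eps/2,6\eps)$. For an integer $j$ with
$\ell=j\eps\ge1$, set
\[
u_0(x)=\eps\big(2+\chi_{[1,2]}(x)\sin(\pi jx)\big),\qquad v_0=u_0-3\eps\le0 .
\]
Then $|u_0-v_0|_H=3\eps$ and $u-v=w+3\eps$. On $E(s,y)$ we have
\[
\sigma(u(s))'(y-s)=u_0'(y)+w_x(s,y-s).
\]
The square root of the inner integral in \eqref{eq:lower} is thus at least
$\pi\ell/2-N\ell\sqrt s$. Choosing a small fixed $t$, we find
\[
\|u-v\|_2\ge cj\eps-3\eps .
\]
First take $\eps=1$ and a smooth $G$ with bounded derivatives, and let
$j\to\infty$. All hypotheses of \cite{Mar} hold, but the solution map is not
globally Lipschitz.

Next take $G(a)=a^+\wedge1$, the capped proportional volatility of
\cite{HJM}, and $\eps=1/j$. Hypothesis (V1) holds, so the solution map is
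continuous. The data above stay bounded in $H$, so it is not uniformly
continuous on bounded sets.

\subsection{Failure of continuous dependence}
Let $\eps_j=10^{-j}$, and let $\eta$ be smooth, supported in $(1/3,3)$ and
equal to $1$ on $[1/2,2]$. The function
\[
G(x,a)=\sum_{j\ge1}\eps_j\,\eta(a/\eps_j)\sin(x/\eps_j)
\]
is bounded and Lipschitz, because its terms have disjoint supports. Take
$u_0\equiv\eps_j$ and $\ell=1$. On $E(s,y)$ we have
$\sigma(u(s))'(y-s)=\cos((y-s)/\eps_j)$, so \eqref{eq:lower} gives
$\|u\|_2\ge c-\eps_j$. Thus solutions are global and unique, but the solution
map is discontinuous at $0$.

\section{Conclusions}
It was suggested in \cite{Mar} that a different state space might be needed
in order to obtain global solutions with continuous forward curves. Theorem
\ref{thm:1} shows that Filipovi\'c's space already serves this purpose, even
for volatilities that are not differentiable. By theorem \ref{thm:2}, under
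linear growth the only obstruction is the explosion of the bond volatility.
We do not claim that (V0) is necessary. Volatilities whose Lipschitz constant
grows with the level of the rates are not covered by our results.

\begin{thebibliography}{99}
\setlength{\itemsep}{-1pt}

\bibitem{BZ} M.~Barski and J.~Zabczyk, \emph{Heath--Jarrow--Morton--Musiela
equation with L\'evy perturbation}, J. Differential Equations \textbf{253}
(2012), 2657--2697.

\bibitem{BKM} J.~T. Beale, T.~Kato, and A.~Majda, \emph{Remarks on the
breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys.
\textbf{94} (1984), 61--66.

\bibitem{BK} Z.~Brze\'zniak and T.~Kok, \emph{Stochastic evolution equations
in Banach spaces and applications to the Heath--Jarrow--Morton--Musiela
equations}, Finance Stoch. \textbf{22} (2018), 959--1006.

\bibitem{Fil} D.~Filipovi\'c, \emph{Consistency problems for
Heath--Jarrow--Morton interest rate models}, Lecture Notes in Math.,
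vol.~1760, Springer, 2001.

\bibitem{FT} D.~Filipovi\'c and S.~Tappe, \emph{Existence of L\'evy term
structure models}, Finance Stoch. \textbf{12} (2008), 83--115.

\bibitem{FTT} D.~Filipovi\'c, S.~Tappe, and J.~Teichmann, \emph{Term structure
models driven by Wiener processes and Poisson measures: existence and
positivity}, SIAM J. Financial Math. \textbf{1} (2010), 523--554.

\bibitem{FPT} C.~Fontana, E.~Platen, and S.~Tappe, \emph{Real-world models for
multiple term structures: a unifying HJM semimartingale framework},
arXiv:2411.01983.

\bibitem{HS} E.~Hausenblas and J.~Seidler, \emph{A note on maximal inequality
for stochastic convolutions}, Czechoslovak Math. J. \textbf{51} (2001),
785--790.

\bibitem{HJM} D.~Heath, R.~Jarrow, and A.~Morton, \emph{Bond pricing and the
term structure of interest rates: a new methodology for contingent claims
valuation}, Econometrica \textbf{60} (1992), 77--105.

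\bibitem{MM} M.~Marcus and V.~J. Mizel, \emph{Every superposition operator
mapping one Sobolev space into another is continuous}, J. Funct. Anal.
\textbf{33} (1979), 217--229.

\bibitem{Mar} C.~Marinelli, \emph{Local well-posedness of Musiela's SPDE with
L\'evy noise}, Math. Finance \textbf{20} (2010), 341--363. Numbering as in
arXiv:0704.2380.

\bibitem{Mar2} C.~Marinelli, \emph{Positivity of mild solution to stochastic
evolution equations with an application to forward rates}, arXiv:1912.12472.

\bibitem{MPR} C.~Marinelli, C.~Pr\'ev\^ot, and M.~R\"ockner, \emph{Regular
dependence on initial data for stochastic evolution equations with
multiplicative Poisson noise}, J. Funct. Anal. \textbf{258} (2010), 616--649.

\bibitem{Mor} A.~Morton, \emph{Arbitrage and martingales}, Ph.D. thesis,
Cornell University, 1989.

\bibitem{Nir} L.~Nirenberg, \emph{On elliptic partial differential equations},
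Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{PZ} S.~Peszat and J.~Zabczyk, \emph{Heath--Jarrow--Merton model with
linear volatility}, arXiv:2304.08075.

\bibitem{Sato} K.~Sato, \emph{L\'evy processes and infinitely divisible
distributions}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
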